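\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\qed{\ \vrule height5pt width3pt depth.5pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]

\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{The Virtual Crossing Number is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that computes the virtual crossing number of every virtual knot or link and finds a diagram that realizes it.
\end{abstract}

\section{The virtual crossing number}

We show how to determine the \textit{virtual crossing number} $v(L)$, the least number of virtual crossings in a diagram of the virtual link $L$. Dye and Kauffman \cite{dk} bounded this number from below by means of the arrow polynomial. Other lower bounds appear in \cite{am}, \cite{st} and \cite{man-quad}. Such a bound determines $v(L)$ only when it agrees with a known diagram.

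Fenn, Kauffman and Manturov asked whether $v(L)$ can be found by an algorithm, even for some class of virtual knots \cite{fkm}, \cite{fikm}. The recognition algorithm for virtual links \cite{kup}, \cite{man-rec} decides whether $v(L)=0$. It does not by itself decide whether $v(L)\le n$, because a diagram with $n$ virtual crossings may have any number of classical crossings. We answer the question for all virtual links.

\begin{thm}\label{main}
There is an algorithm that takes a diagram of a virtual link $L$ and returns $v(L)$, together with a diagram of $L$ that has $v(L)$ virtual crossings.
\end{thm}

A diagram with $n$ virtual crossings is obtained by inserting an unknown tangle into a fixed template. We study the surface that separates the tangle from the template, and prove that one of three things happens. The surface has a short compressing disk, or a handle can be removed in one of finitely many ways, or the surface occupies one of finitely many positions in a known link exterior. The first two cases lead to simpler templates, and the third can be tested.

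The strategy of looking for a short compressing disk comes from the algorithm of Matou\v{s}ek, Sedgwick, Tancer and Wagner for embeddings in $S^3$ \cite{mstw}. Lemma \ref{area} adapts the area estimates of Agol \cite{agol} and Lackenby \cite{lack}. The idea of bounding homomorphisms up to Dehn twists is familiar from \cite{rs}, and our test for injectivity follows Friedl and Wilton \cite{fw}.

Links are unoriented, since orientations do not affect $v(L)$. We write $Y=\Sigma\times I$, where $\Sigma$ is a closed, connected, oriented surface. Homeomorphisms of $Y$ preserve the orientation and each boundary component. An annulus in $Y$ is \textit{vertical} if it is isotopic to $\gamma\times I$, and is then called essential if $\gamma$ is essential. An incompressible annulus in $Y$ is vertical or boundary parallel \cite{wald}. We use the loop theorem \cite{hempel}, the standard algorithms of normal surface theory \cite{mat}, and the following results.

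\begin{enumerate}
\item[(A)] Virtual links are links in thickened surfaces, up to homeomorphism and destabilization along vertical annuli \cite{cks}. Each has a unique irreducible representative \cite{kup}, which can be constructed \cite{man-rec}.

\item[(B)] Suppose that an irreducible, boundary irreducible 3-manifold with boundary pattern has no essential torus, and no essential annulus missing the pattern. Then its incompressible, boundary incompressible surfaces with bounded Euler characteristic, number of components and intersection with the pattern form a finite, constructible set of isotopy classes \cite[Section 6.3]{mat}. Homeomorphism of Haken manifolds with boundary pattern is decidable \cite[Theorem 6.1.6]{mat}. Labels and orientations can be encoded in the pattern.

\item[(C)] Essential tori, annuli and squares in a Haken manifold with boundary pattern can be deformed into the characteristic submanifold, a union of $I$-bundles and Seifert fibered spaces \cite{js}, \cite{joh}. This submanifold can be constructed \cite{jt}, \cite{mat}. Finite volume hyperbolic structures can be computed \cite{kup-alg}.

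\item[(D)] Let $\Gamma$ be the fundamental group of a cusped hyperbolic 3-manifold of finite volume. Some finite index subgroup of $\Gamma$ is the fundamental group of a compact special cube complex \cite{wise}. Every finitely generated subgroup of $\Gamma$ is a retract of a finite index subgroup, or is normal with quotient $\mathbb Z$ in a finite index subgroup \cite{afw}. The same statements hold for a Fuchsian lattice with cusps, since it is virtually free.

\item[(E)] If finitely many isometries of $\mathbb H^2$ or $\mathbb H^3$ and their pairwise products have translation length at most $b$, then some point is moved at most $b+K$ by all of them, where $K$ is an absolute constant \cite[Theorem 1.4]{bf}. A hyperbolic surface of given type whose boundary geodesics have length at most $b$ has a pants decomposition whose length is at most an explicit function of $b$ (Bers; see \cite[Chapter 5]{buser}).
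\end{enumerate}

\section{Templates}

A \textit{template} $\tau=(Y,B,t)$ consists of a compact 3-dimensional submanifold $B\subset Y$, the \textit{box}, and a 1-manifold $t$ in the closure of $Y-B$ with its endpoints on the frontier of $B$. The components of this frontier are the \textit{walls}. The endpoints of $t$ are the \textit{punctures}, and the boundary circles of the walls are the \textit{ends}. We require that:
\begin{enumerate}
\item[(i)] each wall is a sphere or an incompressible annulus;
\item[(ii)] each end is isotopic in $\Sigma$ to an end of a vertical wall.
\end{enumerate}
A \textit{filling} of $\tau$ is a link in $Y$ that agrees with $t$ outside $B$. Let $\LL(\tau)$ be the set of virtual links represented by fillings.

\begin{rem}\label{cap}
Some constructions produce disks or annuli whose ends are inessential in $\Sigma$. An innermost such end bounds a disk in $\partial Y$. We add a thin collar of this disk to $B$, or remove it from $B$, and so cap the end. Any filling can be pushed off the collar, so $\LL(\tau)$ does not change. Repeating this turns all such walls into spheres.
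\end{rem}

For $n\ge1$, form $\Sigma$ from a sphere with $n$ holes, $Q$, by attaching $n$ punctured tori. In each punctured torus draw two disjoint arcs whose endpoints alternate on the boundary. Let $t$ be the union of these arcs, at level $1/2$, and let $B=Q\times I$. Call this template $\tau_n$, applying Remark \ref{cap} when $n=1$. Each punctured torus is the handle that replaces a virtual crossing, and a tangle in $B$ has a classical diagram on $Q$. We obtain the following lemma.

\begin{lem}\label{taun}
A virtual link has a diagram with $n$ virtual crossings if and only if it belongs to $\LL(\tau_n)$.
\end{lem}

Order the walls by declaring a sphere smaller than an annulus, and comparing walls of the same type by their numbers of punctures. Order templates first by the genus of $\Sigma$, and then by the multiset of sizes of their walls. Thus replacing a wall by finitely many smaller walls gives a smaller template. This order is well-founded. A \textit{reduction} of $\tau$ is a smaller template $\tau'$ with $\LL(\tau')\subset\LL(\tau)$.

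Until the last section, we fix a template $\tau$ and a virtual link $L$ whose irreducible representative lies in a connected thickened surface $Y_0$ of genus $g(L)\ge1$. A number is \textit{bounded} if it is less than a quantity that we can compute from $\tau$ and $L$. A \textit{finite list} is one that we can construct from $\tau$ and $L$. Neither may depend on a filling.

Let $L'$ be a filling that represents $L$, and let $M$ be its exterior in $Y$. By (A), $M$ is irreducible and has incompressible boundary. If $\Sigma$ has genus $g(L)$, then $(Y,L')\cong(Y_0,L)$. Otherwise $M$ contains an essential vertical annulus, and if the annulus separates then $L'$ lies on one side. Put
\[
R=M\cap B,\qquad N=\overline{M-R},\qquad S=N\cap R.
\]
The manifold $N$ and the planar surface $S$ depend only on $\tau$. The manifold $R$ is unknown.

There are two \textit{elementary reductions}.
\begin{itemize}
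\item If $S$ compresses in $N$, add a neighborhood of a compressing disk to $B$. A link can be pushed off the cocore of this 2-handle, so $\LL(\tau)$ is unchanged. One wall is replaced by two smaller ones.
\item Suppose that a wall without punctures is a sphere, or is parallel into $\partial Y$ in $M$. It cuts off a ball or a solid torus that misses $L'$. An innermost such region is a component of $B$ or of its complement, and we transfer it to the other. This removes a wall, does not enlarge $\LL(\tau)$, and retains $L'$ as a filling.
\end{itemize}
There are finitely many regions that might be transferred. In Sections \ref{sec:len}--\ref{sec:min} we assume that neither reduction applies to $L'$. Then $N$ is irreducible, since a ball in $M$ cannot contain a component of $S$.

\section{Lengths of curves on the walls}\label{sec:len}

We first decompose $N$. Choose a maximal system $\TT_N$ of disjoint, pairwise nonparallel, incompressible tori in $N$, allowing boundary parallel ones. Next choose a maximal system of disjoint incompressible annuli in $N$, with interiors missing $\TT_N$, that join $\TT_N$ to pairwise nonparallel, nonperipheral curves of $S$. Let $E$ be the set of these curves.

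Delete from $M$ an open regular neighborhood of these tori and annuli. Call the result $M^\circ$, and put $N^\circ=N\cap M^\circ$ and $S^\circ=S\cap M^\circ$. The components of $M^\circ$ are isotopic to the components of $M$ cut along $\TT_N$.

Let $P\subset\partial N^\circ$ consist of the boundary created by the deletion, the boundary of the neighborhood of $t$, collars of the ends in $\partial Y$, and any torus of $\partial Y$ contained in $N$. The rest of $\partial N^\circ$ is the \textit{free boundary}. It consists of $S^\circ$ and a part of $\partial Y$, and it is incompressible.

Apply (C) and hyperbolization to the double of $N^\circ$ along the free boundary. We obtain a system $\cA$ of essential annuli, with boundary in the free boundary, that cuts $N^\circ$ into pieces of three kinds:
\begin{itemize}
\item $I$-bundles, whose horizontal boundary is free;
\item Seifert fibered pieces, which meet the free boundary in fibered annuli;
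\item \textit{cores}, which are finite volume hyperbolic manifolds with truncated cusps, whose free boundary is totally geodesic.
\end{itemize}
Each annulus of $\cA$ borders at least one piece that is not an $I$-bundle. We add parallel annuli and tori to $\cA$ so that no core meets $P$, and no member of $\cA$ has a core on both sides.

Let $\Pi\subset S^\circ$ consist of the curves $S^\circ\cap\cA$, together with arcs that cut the part of $S^\circ$ in the cores into disks. Let $\Lambda$ be the disjoint union of the parts of $S^\circ$ in the other pieces. The \textit{length} of a possibly singular curve in $S^\circ$ is its number of intersections with $\Pi$. Curves in $\Lambda$ have length zero, and homeomorphisms supported in $\Lambda$ preserve length. A \textit{disk loop} is a loop in $S^\circ$ that is essential in $S$ and null-homotopic in $R$.

A submanifold $W\subset M^\circ$ is \textit{adapted} if its frontier meets $S$ in essential curves, and meets $N$ in incompressible annuli and tori that miss $\cA$ and the cores. By (C), disjoint incompressible annuli in $N^\circ$ with boundary in $\Lambda\cup P$ can always be isotoped into this position. As usual, $\chi_-$ is the sum of $\max(0,-\chi)$ over the components of a surface.

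\begin{lem}\label{area}
We can compute a constant $C\geq 1$, depending only on $\tau$, with the following property. Let $W$ be adapted, and let $g:Z\to N\cap W$ be a proper map of a compact orientable surface. Let $\partial_SZ$, the part of $\partial Z$ that maps to $S$, consist of circles and $k$ arcs. Suppose that:
\begin{enumerate}
\item[(1)] no circle of $\partial_SZ$ is null-homotopic in $S$;
\item[(2)] a simple arc with endpoints on $\partial_SZ$ that is homotopic into $S$ in $N\cap W$, relative to its endpoints, is parallel in $Z$ into $\partial_SZ$.
\end{enumerate}
Then $\partial_SZ$ can be properly homotoped in $S\cap W$ to have total length at most $C(\chi_-(Z)+k)$.
\end{lem}

\textbf{Proof:} Only the homotopy classes of the curves of $\partial_SZ$ matter. We may therefore discard components that miss $S$, compress $Z$ along null-homotopic simple curves, and cut $Z$ along essential simple arcs with endpoints on $\partial Y$ that are homotopic into the free boundary. These operations preserve the hypotheses and do not increase $\chi_-$. Perform them as often as possible, and then homotope $g$ to minimize the number of components of $g^{-1}(\cA)$. Every arc of $g^{-1}(\cA)$ now joins the two boundary circles of its annulus. Any other arc would be homotopic into the free boundary, so it would cut off a disk and could be removed.

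The part of $\partial Z$ outside the free boundary misses $\cA$, and may be taken to consist of circles and at most $2k$ arcs. Cut $Z$ along $g^{-1}(\cA)$ into surfaces $Z_i$. Call $Z_i$ exceptional if it contains one of these $2k$ arcs. Let $a_i$ be the number of arcs of $\partial Z_i$ on $\cA$, and put $e_i=\chi(Z_i)-a_i/2$. Then $\sum e_i=\chi(Z)$.

Suppose that $Z_i$ is not exceptional. It is not a disk with $a_i\le1$, so $e_i\le0$. If it maps to a piece that is not an $I$-bundle, then it is not a disk with $a_i=2$, because such a disk could be pushed across $\cA$. In that case $a_i\le6|e_i|$. An exceptional $Z_i$ has $e_i\le1$ and $a_i\le2-2e_i$. It follows that
\[
\sum|e_i|\le\chi_-(Z)+4k .
\]
Every annulus of $\cA$ borders a piece that is not an $I$-bundle. Hence the number of arcs of $g^{-1}(\cA)$ is at most a fixed multiple of $\chi_-(Z)+k$.

It remains to treat a surface $Z_i$ that maps to a core. If $e_i=0$ then $Z_i$ is an annulus. A core has no essential annuli, so by (2) its boundary circles on $S$ can be pushed into $\Lambda$.

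Suppose that $e_i<0$. Regard the arcs on $\cA$ as ideal vertices. Regard the circles on $\cA$, and the peripheral circles on the free boundary, as cusps. Straighten an ideal triangulation of $Z_i$, spun about the remaining boundary circles. An edge degenerates only if it is homotopic into the free boundary or into a cusp of the core. Hypothesis (2) and our normalizations exclude this, unless the edge runs to a cusp of $Z_i$. In that case we first cut $Z_i$ along it, which leaves the geodesic sides alone and does not lower $e_i$. We obtain a pleated surface of area at most $2\pi|e_i|$, whose sides map isometrically to geodesics in the boundary of the core.

Let $U$ be the 1-neighborhood, in the geodesic boundary, of its truncated part. Choose $\epsilon>0$ so that every path of length at most $2\epsilon$ from $U$ to the geodesic boundary is homotopic into that boundary. Erect a perpendicular of length $\epsilon$ in the pleated surface at each point of a side that lies over $U\cap S$. These perpendiculars are disjoint and do not reach the boundary, since the first collision would produce a simple arc violating (2). So the sides on $S$ have hyperbolic length at most $2\pi|e_i|/\epsilon$ in $U$. Their number of intersections with $\Pi$ is at most a computable multiple of this.\qed

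\medskip
We now apply the estimate to surfaces in $M$.

\begin{lem}\label{surf}
Suppose that every disk loop has length greater than $2C$. Let $W$ be adapted, let $F$ be a connected orientable surface other than a sphere, and let $f:F\to W$ be $\pi_1$-injective with $f(\partial F)\subset\partial W\cup\operatorname{int}R$. Suppose that $f^{-1}(S)$ contains $k$ arcs. If $W$ is irreducible, then $f$ can be homotoped so that $f^{-1}(S)$ is empty or has length at most $2C(2k-\chi(F))$. Moreover:
\begin{enumerate}
\item[(a)] If $k=\chi(F)=0$, the curves of $f^{-1}(S)$ are essential in $F$ and map to $\Lambda$. For embedded $F$ this can be achieved by an isotopy.
\item[(b)] If $k=0$ and $F$ is a disk, then $f|_{\partial F}$ bounds a disk in $W$ missing $S$. This does not require irreducibility.
\end{enumerate}
\end{lem}

\textbf{Proof:} Put $Z=f^{-1}(N)$. A circle that violates (1) bounds a disk in $F$, which we replace by a disk in $S$ and push off. An arc that violates (2) can be pushed across $S$, raising $\chi(Z)$ by one. Once (1) holds, $Z$ has at most $k$ disk components if it meets $S$. So by maximizing $\chi(Z)$ subject to (1), and then minimizing the number of curves, we obtain both hypotheses. These changes are homotopies when $W$ is irreducible. For embedded $F$ we use compressions and boundary compressions, which are realized by isotopies. The loop theorem, applied to the double along $S$, then gives (2).

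Suppose that $f^{-1}(S)$ is not empty. Let $d$ be the number of disk components of $f^{-1}(R)$ bounded by circles of $f^{-1}(S)$. There are at most $k$ other disk components, and
\[
\chi(F)=\chi(Z)+\chi(f^{-1}(R))-k .
\]
Hence $\chi_-(Z)\le d+k-\chi(F)$. By Lemma \ref{area} we can make the total length $\lambda$ at most $C(d+2k-\chi(F))$. Each of the $d$ disks is bounded by a disk loop, so $\lambda\ge2Cd$, strictly if $d>0$. Thus $d\le2k-\chi(F)$ and $\lambda\le2C(2k-\chi(F))$. In case (a) we get $d=\lambda=0$. In case (b) we get a contradiction.\qed

\medskip
Let $Y^+$ be $Y$ with a 2-handle attached along each end. Every wall extends to a sphere in $Y^+$. We will use the fact that a torus compresses on a given side along at most one slope.

\begin{lem}\label{inj}
Suppose that every disk loop has length greater than $2C$.
\begin{enumerate}
\item[(a)] The tori of $\TT_N$ are incompressible in $M$.
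\item[(b)] If $W$ is adapted, then every essential loop in $S\cap W$ that is null-homotopic in $W$ is a disk loop.
\end{enumerate}
\end{lem}

\textbf{Proof:} If (a) fails, an innermost disk argument gives a compressing disk $F$ for one side of some $T\in\TT_N$, with interior missing $\TT_N$. Suppose that one of the annuli joining $E$ to $\TT_N$ arrives at this side of $T$. Together with a disk in the extended wall, it compresses $T$ in $Y^+$. So it has the same slope as $F$. We may therefore place $F$ in $M^\circ$ with $\partial F$ in $N$. By Lemma \ref{surf}(b), $\partial F$ is null-homotopic in $N$, a contradiction.

For (b), push the loop into $R$ and apply Lemma \ref{surf}(b).\qed

\section{Splitting a wall}

There are usually infinitely many curves of a given length, because length ignores twisting in $\Lambda$. We undo part of this twisting by homeomorphisms of $N$, and store the rest in new, smaller components of the box.

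Consider an orientation preserving homeomorphism of $N$ that fixes the boundary of the neighborhood of $t$ and the ends. On each wall it induces a map isotopic to the identity, if the ends are allowed to rotate. It therefore extends to a homeomorphism of $Y$ preserving $B$ and $t$. We may apply such homeomorphisms to $L'$.

\begin{prop}\label{split}
For every $\ell$ there is a finite list of reductions of $\tau$ with the following property. If there is a disk loop of length at most $\ell$, then $L'$ is equivalent to a filling of one of them.
\end{prop}

\textbf{Proof:} The loop theorem gives a compressing disk $\Delta\subset R$ whose boundary $m$ lies in $S^\circ$. In the tower proof of that theorem, $m$ runs over each arc of the given loop at most twice. So $m$ has length at most $2\ell$. Let $S_1$ be the component of $S$ containing $m$, and let $\bar S_1$ be its wall.

Cut $S_1$ along one curve from each nonperipheral isotopy class in $E\cup(S^\circ\cap\cA)$. The resulting \textit{blocks} are the vertices of a tree. Up to isotopy, a block lies in a core or is a horizontal boundary component of an $I$-bundle piece. A \textit{branch} at a block is a component of its complement in $S_1$.

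If $\bar S_1$ is a sphere, call a branch \textit{small} if it contains fewer than half of the punctures. If $\bar S_1$ is an annulus, call a branch small if it contains no end, or contains one end and fewer than half of the punctures. Take a centroid of the tree, weighted by the punctures. For an annulus, take it on the path between the two ends. We obtain one of the following:
\begin{itemize}
\item a \textit{central} block $x$, all of whose branches are small;
\item two central blocks $x,x'$, meeting along a curve $e$, all of whose other branches are small. If $\bar S_1$ is an annulus, then $e$ is a core curve of it.
\end{itemize}

\textit{Claim.} A homeomorphism of $N$, followed by a homeomorphism of $S_1$ supported in the small branches, carries $m$ to a member of a finite list.

The curve $m$ meets each block and branch in a bounded number of arcs, or lies inside one. In a small branch these arcs have finitely many types up to homeomorphism. In a block that lies in a core, they have finitely many types up to isotopy and twisting about the boundary. It remains to treat central blocks on $I$-bundles, and twisting about $e$.

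We first observe that a curve of $S$ cannot wind two or more times around a solid torus in $N$ that meets $S$ in a neighborhood of the curve. If the curve bounded a disk in its wall, then $Y$ would contain a punctured lens space. Otherwise it is homotopic to an essential simple curve of $\Sigma$, and so is not a proper power.

In particular, an $I$-bundle with a block as horizontal boundary contains no vertical M\"obius band, and is a product. Every homeomorphism of the block that fixes its boundary extends over this product to $N$. The effect on the opposite side is harmless unless that side is the other central block. This proves the claim when there is one central block. It also proves it when $e$ is isotopic to a curve of $E$, for then $m$ lies on one side of $e$.

Suppose that $e$ is not isotopic to a curve of $E$. We show that no annulus $\Theta$ of $\cA$ joins $e$ to a parallel curve. Otherwise $\Theta$ and an annulus of $S$ form a torus. Push it into the region of $N$ that it cuts off. If it is incompressible, then it is parallel to a torus of $\TT_N$. This gives a new annulus from $e$ to $\TT_N$, contrary to maximality. If it is compressible, the region is a solid torus. Since $\Theta$ is essential, $e$ winds at least twice around it, which we have excluded.

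Next, $x$ and $x'$ are not the two sides of one $I$-bundle. If they were, a vertical boundary annulus $\Theta$ would join $e\subset\partial x$ to a boundary curve $h$ of $x'$ that is not parallel to $e$. The curves $e$ and $h$ are homotopic in $Y$, so they cobound an annulus $U\subset\bar S_1$. This annulus contains $x'$ and not $x$. The side of $\Theta$ that faces the $I$-bundle faces $U$ at $h$, and faces away from $U$ at $e$. Thus $\Theta\cup U$ is a Klein bottle. This is impossible, since $Y$ embeds in $\mathbb R^3$.

We can therefore adjust $x$ and $x'$ independently. We then correct the twisting about $e$ by Dehn twists along an annulus of $\cA$ that ends at $e$. Its other boundary curve is not parallel to $e$ and is not interior to a block, so this does no harm. The claim follows.

We may now assume that $m=\phi(m_0)$, where $m_0$ is on the finite list and $\phi$ is supported in the small branches. Take a collar $\bar S_1\times[0,1]$ in $B$, with $\bar S_1\times0$ the wall, that meets $L'$ and $\Delta$ in products. Once the punctures are filled in, a small branch is a disk, or an annulus with one boundary circle on $\partial Y$. So $\phi$ is isotopic to the identity within the filled branches, with the ends free to rotate. Carry out this isotopy across $\bar S_1\times[1/3,2/3]$, and undo it deeper in $B$. Then $\Delta$ meets $\bar S_1\times1$ in $m_0$. In the collar, $L'$ is a product except over the small branches between levels $1/3$ and $2/3$.

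Let $B'$ be obtained from $B$ by deleting the collar and a neighborhood of $\Delta$, and restoring $b\times[1/3,2/3]$ for each filled small branch $b$. Extend $t$ by product arcs across the rest of the collar. The link $L'$ fills this new template, and every filling of it is a filling of $\tau$.

The curve $m_0$ bounds a disk in $\bar S_1$, and $Y$ is irreducible. So, up to a homeomorphism of the box fixing its boundary, $\Delta$ is determined by $m_0$ and by the way in which it separates the spherical walls. Hence the new template comes from a finite list.

The wall $\bar S_1$ has been replaced by the two results of compressing it along $m_0$, and by the doubles of the small branches. All of these are smaller than $\bar S_1$. Conditions (i) and (ii) persist, so the new template is a reduction.\qed

\section{Removing a handle}

A diagram that minimizes virtual crossings is not assumed to have minimal genus. We next treat the case in which $Y$ can be destabilized.

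\begin{prop}\label{destab}
Suppose that the genus of $\Sigma$ exceeds $g(L)$. There is a finite list of reductions of $\tau$ with the following property. If every disk loop has length greater than $12C$, then $L'$ is equivalent to a filling of one of them.
\end{prop}

\textbf{Proof:} Let $A\subset M$ be an essential vertical annulus. By Lemma \ref{inj}(a), we may assume that it meets $\TT_N$ in essential circles. Since $\Sigma$ has genus at least two, each torus of $\TT_N$ cuts off a region of $Y$ that misses $\partial Y$. For each outermost torus, replace the part of $A$ between its first and last circles of intersection by an annulus on the torus. We may thus assume that $A\subset M^\circ$.

Among such annuli, choose $A$ to minimize the number of intersections with the ends. Then, as in Lemma \ref{surf}, arrange that $A\cap N$ satisfies (1) and (2), with $A\cap S$ having as few components as possible.

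\medskip
\textit{No curve of $A\cap S$ cuts a disk off $A$.} Suppose otherwise. An innermost such circle bounds a disk in $R$ and is a disk loop.

Consider instead an innermost such arc $\beta$. By minimality it joins the two different ends $\gamma_1,\gamma_2$ of a boundary parallel wall. With suitable orientations, the loop $\beta\gamma_2\beta^{-1}\gamma_1^{-1}$ is null-homotopic in $N$ or $R$, whichever contains the disk cut off by $\beta$. This loop is essential in $S$, for otherwise the wall has no punctures and an elementary reduction applies. Since $S$ is incompressible in $N$, we get a disk loop of length at most twice that of $\beta$.

Choose an innermost curve that is enclosed by as many other such curves as possible. Let $Z$ be the adjacent component of $A\cap N$. Then $\partial_SZ$ consists of $j\ge1$ innermost curves and at most two others. By Lemma \ref{area}, its total length can be made at most $C(2j+4)\le6Cj$. So there is a disk loop of length at most $12C$, a contradiction.

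\medskip
\textit{The number of curves of $A\cap S$ is bounded.} These curves are either all spanning arcs of $A$ or all core circles of $A$.

If two spanning arcs are parallel in $S$, surger $A$ along the rectangle between an adjacent pair. This yields one or two vertical annuli with fewer intersections with the ends. If there are two, at least one is essential, since $A$ is their band sum. If there is one, it bounds a thickened punctured torus and is essential, since the genus is at least two. Both cases contradict minimality.

If two circles are parallel in $S^\circ$, replace the part of $A$ between an adjacent pair by the annulus in $S^\circ$. This also contradicts minimality. The bound follows.

\medskip
\textit{Cutting along $A$.} The surface $A\cap N$ consists of a bounded number of incompressible annuli, or of squares with sides alternately on $S$ and $\partial Y$. Give $N$ the boundary pattern formed by $S$ and $N\cap\partial Y$. By (C), each of these surfaces is boundary parallel or can be isotoped into the characteristic submanifold. There, up to homeomorphisms of the fibered pieces, such systems are classified by finitely many types of curve systems in the bases. So a homeomorphism of $N$ carries $A\cap N$ to a member of a finite list.

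The same argument applies to $A\cap B$ in the known manifold $B$, after its spherical walls are capped with balls. These balls can be distributed among the complementary regions in finitely many ways. Thus, after a homeomorphism of $Y$ preserving $B$ and $t$, the link $L'$ misses an annulus $A$ from a finite list.

Cut $Y$ along $A$ and attach two copies of $D^2\times I$. If $A$ separates, discard the side that misses $L'$. In the case of spanning arcs, let the new box be $B$ cut along $A$. Its walls are the old walls that miss $A$, together with vertical annuli. In the remaining case, also add to the box the 2-handles in the copies of $D^2\times I$ that cap the annuli of $A\cap B$. The walls that met $A$ become spheres and disks. Finally apply Remark \ref{cap}.

Condition (i) holds. For (ii), a surviving boundary parallel wall has ends that miss $\partial A$ and are not parallel to it. By minimality, a vertical wall with isotopic ends also misses $A$, and so survives. Any filling of the new template can be pushed off the added 2-handles, and is then a destabilization of a filling of $\tau$. We have constructed a reduction of smaller genus that represents $L$.\qed

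\section{Fillings of minimal genus}\label{sec:min}

We now assume that $\Sigma$ has genus $g(L)$, and identify $(Y,L')$ with $(Y_0,L)$. Then $M$ is known, and the unknown is the position of $S$ in $M$. A Dehn twist along a torus in $M$ extends to $(Y_0,L)$, so we may use such twists to change the identification.

We begin with a version of Haken's finiteness theorem. It applies to submanifolds of $\Sigma\times S^1$, which contains no Klein bottle.

\begin{lem}\label{haken}
Let $W$ be a compact, orientable, irreducible 3-manifold with nonempty incompressible boundary and no Klein bottle. Let $c$ be a system of disjoint essential curves in $\partial W$, and let $k\geq0$. Up to Dehn twists along incompressible tori and isotopy fixing $\partial W$, we can construct finite lists containing:
\begin{enumerate}
\item[(a)] all incompressible orientable surfaces with boundary $c$, no closed components, and $\chi\ge-k$;
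\item[(b)] all systems of at most $k$ disjoint incompressible tori.
\end{enumerate}
\end{lem}

\textbf{Proof:} Isotope a surface $F$ as in (a) to meet the JSJ tori minimally. They cut $F$ into incompressible parts. An annular part with both boundary curves on these tori is vertical in a Seifert piece. Two such annuli are not adjacent, because the fibers on the two sides of a JSJ torus differ. So the numbers of parts and curves are bounded in terms of $k$ and $c$.

In a piece that is not Seifert fibered, choose a pattern that cuts the non-torus boundary into disks, each meeting $c$ in at most one arc. Then (B) lists all the parts other than boundary parallel annuli.

In a Seifert piece, the parts are boundary parallel annuli, vertical annuli or horizontal surfaces. The base is orientable, and has negative Euler characteristic except in the trivial case $W=T^2\times I$. So the horizontal parts have bounded degree.

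The slope of $F$ on a JSJ torus therefore comes from a finite list: it is supplied by (B), or it has bounded intersection number with two distinct fiber slopes. Once the slopes are fixed, vertical annuli are determined by arcs in the base and horizontal surfaces by their homology classes. Both form finitely many classes under Dehn twists along vertical tori. The ways of matching the parts across a torus, or with $c$, are finite up to twists along that torus. This proves (a).

For (b), each torus is parallel to a JSJ torus or a boundary torus, or is vertical over a curve in a base.\qed

\begin{lem}\label{ends}
The isotopy classes in $\Sigma$ of the ends of $\tau$ belong to a finite list.
\end{lem}

\textbf{Proof:} By (ii) it suffices to consider an end $\gamma$ of a vertical wall with $q$ punctures. Double $(Y_0,L)$ along $\partial Y_0$. This gives a link in $\Sigma\times S^1$, with exterior $DM$. An incompressible torus in $DM$ cannot wind around $S^1$, because it would then contain an essential vertical annulus in $M$ or in its mirror image.

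Some torus homotopic to $\gamma\times S^1$ meets the doubled link at most $2q$ times. One with the fewest intersections gives an incompressible surface in $DM$ with nonempty meridional boundary. By Lemma \ref{haken}, this surface comes from a finite list up to Dehn twists along incompressible tori $T\subset DM$.

If $T$ compresses in $\Sigma\times S^1$, then it bounds a solid torus or lies in a ball, and the twist acts trivially on $\pi_1(\Sigma\times S^1)$ up to conjugacy. Otherwise $\pi_1T\subset\pi_1\Sigma$, so $\Sigma$ is a torus, $T$ is isotopic to a level, and the twist fixes $\pi_1\Sigma$. In both cases the twist preserves the intersection of the group of our torus with $\pi_1\Sigma$. This intersection is $\langle\gamma\rangle$, so $\gamma$ can be read from the list.\qed

\medskip
For the rest of this section, suppose that every disk loop has length greater than $2C$. By Lemma \ref{inj}(a), the JSJ tori $\TT$ of $M$ can be isotoped into $M^\circ$. By Lemma \ref{surf}(a), whose proof applies to their union, we may assume that $S\cap\TT$ consists of essential curves in $\Lambda$. Remove by isotopy all annuli of $S^\circ$ cut along $\TT$ that are parallel into $\TT$. As in Lemma \ref{haken}, the number of remaining curves is bounded. After a further isotopy, the components of $M^\circ$ cut along $\TT$ are adapted.

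A \textit{chamber} is an adapted submanifold $W$, isotopic to one of these components, such that $S\cap\partial W$ consists of a bounded number of essential curves. A chamber is atoroidal or Seifert fibered. By Lemma \ref{haken}(b), the system of chambers belongs to a finite list, up to isotopy and Dehn twists.

The curves $S\cap\partial W$ also belong to a finite list. On a component of $\partial W$ that meets $\partial Y$, they are parallel to ends, and Lemma \ref{ends} applies. Any other component is a torus. An innermost disk on an extended wall shows that this torus compresses in $Y^+$ along the slope of $S$. There are at most two such slopes, and they can be computed.

\begin{lem}\label{kernel}
Let $W$ be a chamber in which $S\cap W$ is compressible. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a disk loop of bounded length.
\item[(b)] There is a chamber $W'\subset W$, isotopic to $W$, such that $S\cap W'$ is obtained from $S\cap W$ by cutting along a nonperipheral curve and discarding some annuli.
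\end{enumerate}
\end{lem}

\textbf{Proof:} By Lemma \ref{inj}(b), we obtain (a) from any essential loop in $S\cap W$ of bounded length that is null-homotopic in $W$. A component of $S\cap W$ other than an annulus contains two noncommuting based loops of bounded length. So we may assume that no such component has abelian image in $\pi_1W$. Let $S_0$ be a compressible component. It is not an annulus.

\medskip
\textit{Step 1: a discrete group.} If $W$ is Seifert fibered, then it is not $T^2\times I$, and we let $\Gamma$ be the Fuchsian group of its base. Otherwise cap each non-torus boundary component of $W$ with an atoroidal, anannular manifold with connected incompressible boundary \cite{myers}. The result is hyperbolic of finite volume, and we let $\Gamma$ be its fundamental group. In this case $\pi_1W$ embeds in $\Gamma$. Since the caps are anannular, its parabolic elements are conjugate in $\pi_1W$ into the tori of $\partial W$.

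The induced homomorphism $\rho:\pi_1S_0\to\Gamma$ is not injective. It suffices for (a) to find a nontrivial element of $\ker\rho$ of bounded length. In the Seifert case such an element has central image in $\pi_1W$, and we take its commutator with one of two noncommuting loops of bounded length.

\medskip
\textit{Step 2: translation lengths.} By (D), a search finds a finite index subgroup $\Gamma'\subset\Gamma$ and an isomorphism from $\Gamma'$ to the fundamental group of a compact special cube complex. The hyperplanes give actions of $\Gamma'$ on finitely many trees. Combinatorial distance in the universal cover of the complex is the sum of the distances in these trees. So the hyperbolic translation length of an element of $\Gamma'$ is at most a known multiple of the sum of its translation lengths in the trees.

In the corresponding finite cover of $W$, construct incompressible surfaces dual to these actions \cite{hempel}. A loop in the cover meets each surface at least as many times as its translation length in the corresponding tree. This remains true after a proper homotopy of the surface, as one sees by counting intersections modulo two over each edge of the axis.

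Project the surfaces to $W$. Their boundaries meet $S$ a bounded number of times, because $S\cap\partial W$ comes from a finite list. By Lemma \ref{surf}, they can be homotoped to meet $S$ in curves of bounded total length.

Fix generators for each component of the part of $S_0$ in the cores. These generators, their pairwise products, and the curves of $S_0\cap\cA$ now meet the surfaces a bounded number of times. Hence their images under $\rho$ have bounded translation length. The same is true of the curves of $\partial S_0$, which come from a finite list.

\medskip
\textit{Step 3: a finite list of homomorphisms.} We may assume that $\rho$ is injective on each component of $\Lambda\cap S_0$, since a loop there has length zero. Realize each such component of negative Euler characteristic by a pleated surface. By (E), it has a pants decomposition whose curves have bounded translation length. Up to homeomorphisms supported in $\Lambda$, which preserve length, there are finitely many possibilities for $S_0$ with this decomposition.

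We have now cut $S_0$, along curves of length zero, into pairs of pants and subsurfaces lying in cores. In each of these, the generators and their pairwise products have bounded translation length. If one of them has elementary image in $\Gamma$, then the image is metabelian, and there is a kernel element of bounded length. Otherwise, by (E), the generators move some point a bounded distance. This point is not deep in a cusp, since the image is not elementary. Thus the restriction of $\rho$ to each subsurface belongs to a finite list, up to conjugacy.

Suppose that $W$ is Seifert fibered, or that no nonperipheral cutting curve has parabolic image. The image of each cutting curve then has bounded index in its cyclic centralizer. Two restrictions that agree on a cutting curve can therefore be combined in finitely many ways, up to Dehn twists along that curve. So $\rho$ belongs to a finite list, up to conjugacy and homeomorphisms supported in $\Lambda$.

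For each homomorphism $\sigma$ on this list, run two searches. The first looks for a nontrivial element of the kernel. The second looks for a finite index subgroup $\Gamma_1\subset\Gamma$ containing the image of $\sigma$, together with either a homomorphism $\Gamma_1\to\pi_1S_0$ that is left inverse to $\sigma$, or an isomorphism $\pi_1S_0\rtimes\mathbb Z\to\Gamma_1$ that extends $\sigma$. By (D), exactly one search succeeds. The maximum length of the kernel elements found is the required bound, and (a) holds.

\medskip
\textit{Step 4: a parabolic curve.} In the remaining case, a nonperipheral curve $c\subset\Lambda\cap S_0$ is homotopic in $W$ to a loop $z$ on a torus $T\subset\partial W$. By Step 3, $z$ comes from a finite list.

If annuli of $S\cap W$ are parallel into $T$, remove the solid tori that they cut off from $W$. These solid tori contain only annuli of $S$, by our assumption on abelian images. Make $z$ meet $S$ minimally, push $c$ slightly into $R$, and apply Lemma \ref{surf} to the singular annulus $f$ between them.

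Suppose that $z$ meets $S$. Then $f^{-1}(S)$ contains an arc $\beta$ of bounded length that is homotopic into $T$. By the minimality of $z$, this arc is essential in its component $S_1$ of $S\cap W$. The surface $S_1$ is not an annulus, because it would then be parallel into $T$. Let $\delta_1,\delta_2$ be the boundary curves of $S_1$ at the endpoints of $\beta$, oriented coherently in $T$. The loop $\beta\delta_2\beta^{-1}\delta_1^{-1}$ is essential in $S_1$, null-homotopic in $W$, and of bounded length. So (a) holds.

Suppose that $z$ misses $S$. By Lemma \ref{surf}(a), $f^{-1}(S)$ consists of essential circles that map to $\Lambda$. Among $c$ and these circles, take the last one before $z$ that is nonperipheral in $S\cap W$. The next part of $f$ lies in $N\cap W$ or $R\cap W$, and ends at $z$ or at a peripheral curve. So it can be extended to end in an annulus or torus of $\partial W-S$.

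The surface $\Lambda\cap W$ is $\pi_1$-injective on both sides, since there is no disk loop of length zero. By (C), there is an embedded annulus $\Theta$ in $N\cap W$ or $R\cap W$ that joins a nonperipheral curve of $\Lambda\cap W$ to that annulus or torus. Remove a neighborhood of $\Theta$ from $W$. After an isotopy the result is adapted, and (b) holds.\qed

\medskip
We obtain the following proposition.

\begin{prop}\label{locate}
Suppose that $\Sigma$ has genus $g(L)$. We can compute a number $\ell$ and a finite list of surfaces in the exterior of $L\subset Y_0$ with the following property. Either there is a disk loop of length at most $\ell$, or some homeomorphism $(Y,L')\to(Y_0,L)$ carries $S$ to a surface on the list.
\end{prop}

\textbf{Proof:} Apply Lemma \ref{kernel} repeatedly. Alternative (b) increases the number of components of negative Euler characteristic in the intersection of $S$ with the chambers. So it occurs at most $|\chi(S)|$ times. Let $\ell\ge2C$ exceed all the bounds in alternative (a), over all the finite lists that arise in this many steps.

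If there is no disk loop of length at most $\ell$, we reach a system of chambers in each of which $S$ is incompressible. By Lemma \ref{haken}, these parts of $S$ belong to a finite list, up to Dehn twists in the chambers. The complement of the chambers consists of product neighborhoods of tori and of parts of $\partial M$. There $S$ consists of a bounded number of incompressible annuli with known boundary. These have finitely many positions, up to Dehn twists along the tori. All of the twists extend to $(Y_0,L)$.\qed

\section{The algorithm}

\begin{thm}\label{template}
There is an algorithm that decides whether $L\in\LL(\tau)$, for any template $\tau$ and any virtual link $L$ whose irreducible representative is connected and has positive genus.
\end{thm}

\textbf{Proof:} We describe a step that either certifies $L\in\LL(\tau)$, or produces a finite list of reductions such that $L\in\LL(\tau)$ if and only if $L$ is represented by a filling of one of them.

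If the genus of $\Sigma$ is less than $g(L)$, the list is empty. Otherwise include the elementary reductions. These suffice if $S$ has a closed component, compresses in $N$, or has an unpunctured wall parallel into $\partial Y$ through $N$. If none of these happens, but $N$ is reducible or a meridian of $t$ is null-homotopic in $N$, then no filling represents $L$. In all other cases we can carry out the constructions of Section \ref{sec:len}.

If the genus exceeds $g(L)$, add the reductions of Proposition \ref{destab}, and those of Proposition \ref{split} for $\ell=12C$.

If the genus equals $g(L)$, take $\ell$ from Proposition \ref{locate} and add the reductions of Proposition \ref{split}. Then test each surface on the list of Proposition \ref{locate}. Cap its meridional boundary curves with disks and try each choice of box. We must decide whether the resulting template, which $L$ fills, is homeomorphic to $\tau$.

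An orientation preserving homeomorphism between walls is determined up to isotopy by its action on the ends. So, for each matching of the walls and their ends, it suffices to compare the two manifolds $N$ and the two boxes separately, with labeled boundary patterns. After the spherical walls of the boxes are capped, the components to be compared are Haken manifolds, balls or 3-spheres, and (B) applies. If a test succeeds, then $L\in\LL(\tau)$.

By Propositions \ref{split}, \ref{destab} and \ref{locate}, every filling that represents $L$ is accounted for by a test or by one of the reductions. Conversely, a filling of a reduction represents an element of $\LL(\tau)$. Now repeat the step for each reduction. The resulting tree is finitely branching, and it has no infinite path because the order on templates is well-founded. By K\"onig's lemma it is finite.\qed

\medskip
\textbf{Proof of Theorem \ref{main}:} Construct the irreducible representative of $L$, and let $L_1,\ldots,L_r$ be the virtual links carried by its components. Then
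\[
v(L)=v(L_1)+\cdots+v(L_r).
\]
Indeed, diagrams of the $L_i$ can be drawn side by side, and any diagram of $L$ contains diagrams of the $L_i$ with disjoint sets of virtual crossings.

If $L_i$ has genus zero, then $v(L_i)=0$. Otherwise, by Lemma \ref{taun}, $v(L_i)$ is the least $n\ge1$ with $L_i\in\LL(\tau_n)$, and Theorem \ref{template} finds this number. Finally, enumerate the diagrams obtained from the given one by classical and virtual Reidemeister moves, until one with $v(L)$ virtual crossings appears.\qed

\begin{cor}
There is a computable function $f$ with the following property. If $L$ has a diagram with $c$ classical crossings, then it has a diagram with $v(L)$ virtual crossings and at most $f(c)$ classical crossings.
\end{cor}

\textbf{Proof:} Apart from split trivial components, finitely many Gauss diagrams have $c$ chords. Apply Theorem \ref{main} to each of them, and take the largest number of classical crossings in the diagrams found.\qed

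\begin{rem}
Theorem \ref{main} decides, for any given link, whether the lower bound from the arrow polynomial is attained. The proof gives no useful estimate for the running time or for $f$. It would be interesting to know whether $f$ can be taken to be a polynomial.
\end{rem}

\begin{thebibliography}{99}

\bibitem{am} D. Afanasiev and V. O. Manturov, On virtual crossing number estimates for virtual links, arXiv:0811.0712.

\bibitem{agol} I. Agol, Bounds on exceptional Dehn filling, Geom. Topol. 4 (2000), 431--449.

\bibitem{afw} M. Aschenbrenner, S. Friedl and H. Wilton, \textit{3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{bf} E. Breuillard and K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{buser} P. Buser, \textit{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

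\bibitem{cks} J. S. Carter, S. Kamada and M. Saito, Stable equivalence of knots on surfaces and virtual knot cobordisms, J. Knot Theory Ramifications 11 (2002), 311--322.

\bibitem{dk} H. A. Dye and L. H. Kauffman, Virtual crossing number and the arrow polynomial, arXiv:0810.3858.

\bibitem{fikm} R. Fenn, D. P. Ilyutko, L. H. Kauffman and V. O. Manturov, Unsolved problems in virtual knot theory and combinatorial knot theory, arXiv:1409.2823.

\bibitem{fkm} R. Fenn, L. H. Kauffman and V. O. Manturov, Virtual knot theory -- unsolved problems, Fund. Math. 188 (2005), 293--323.

\bibitem{fw} S. Friedl and H. Wilton, The membership problem for 3-manifold groups is solvable, Algebr. Geom. Topol. 16 (2016), 1827--1850.

\bibitem{hempel} J. Hempel, \textit{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{js} W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, Mem. Amer. Math. Soc. 220 (1979).

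\bibitem{jt} W. Jaco and J. Tollefson, Algorithms for the complete decomposition of a closed 3-manifold, Illinois J. Math. 39 (1995), 358--406.

\bibitem{joh} K. Johannson, \textit{Homotopy Equivalences of 3-Manifolds with Boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{kup} G. Kuperberg, What is a virtual link?, Algebr. Geom. Topol. 3 (2003), 587--591.

\bibitem{kup-alg} G. Kuperberg, Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization, Pacific J. Math. 301 (2019), 189--241.

\bibitem{lack} M. Lackenby, Attaching handlebodies to 3-manifolds, Geom. Topol. 6 (2002), 889--904.

\bibitem{man-rec} V. O. Manturov, Compact and long virtual knots, Trans. Moscow Math. Soc. (2008), 1--26.

\bibitem{man-quad} V. O. Manturov, On virtual crossing numbers for virtual knots, arXiv:1107.4828.

\bibitem{mstw} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner, Embeddability in the 3-sphere is decidable, J. ACM 65 (2018), Article 5.

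\bibitem{mat} S. Matveev, \textit{Algorithmic Topology and Classification of 3-Manifolds}, second edition, Springer, 2007.

\bibitem{myers} R. Myers, Excellent 1-manifolds in compact 3-manifolds, Topology Appl. 49 (1993), 115--127.

\bibitem{rs} E. Rips and Z. Sela, Structure and rigidity in hyperbolic groups I, Geom. Funct. Anal. 4 (1994), 337--371.

\bibitem{st} S. Satoh and Y. Tomiyama, On the crossing numbers of a virtual knot, Proc. Amer. Math. Soc. 140 (2012), 367--376.

\bibitem{wald} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\bibitem{wise} D. T. Wise, \textit{The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
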